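\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{Scroll wave drift along sharp steps in layers of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scroll waves travel along a step between the heights $H_-$ and $H_+$ at a speed proportional to $\epsilon=\ln(H_+/H_-)$. This law was derived for very thin layers with weak, smoothed steps, but tested in thick layers with vertical steps. Here we derive it, with error bounds, from the three-dimensional reaction-diffusion equations for low vertical steps in layers of any thickness. The step contour may have corners. We also obtain the first correction to the drift velocity, which has relative size $h\ln(1/h)$ for a step height $h$. A conservation law removes this term exactly from the speed along a straight step. It instead moves the drift path towards the deep side by $(h/2\pi)\ln(1/h)$, whatever the kinetics. The same conservation law shows that in thin layers, at any height ratio, the speed has no correction of first order in the thickness. The displacement per rotation is established for vortices with localized response functions. The statements on steady drift additionally require that the vortex stays close to its reference shape.
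\end{abstract}
\maketitle

\section{Lead Paragraph}

Rotating waves in chemical and living media respond to the shape of their container. A ledge in the floor can capture such a vortex and guide it over many wavelengths. The existing theory of this effect treats the medium as a sheet, although chemical layers and heart walls are often too thick for that description. We analyze the three-dimensional problem and find that a sharp edge disturbs the vortex more strongly than a regular expansion would suggest. The largest part of this extra disturbance, however, is equivalent to moving the ledge sideways. It changes where the vortex travels but not how fast.

\section{Introduction}

Spiral waves and their three-dimensional counterparts, scroll waves, occur in the Belousov-Zhabotinsky (BZ) reaction \cite{winfree} and in cardiac muscle, where variations in wall thickness can anchor them \cite{yamazaki}. Their slow motion is found by projecting a perturbation onto the critical eigenfunctions of the adjoint linearized problem \cite{keener,tension,drift}. These response functions are typically concentrated near the core. Their localization has been computed for standard models \cite{rf} and analyzed under spectral hypotheses \cite{sandstede}.

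Biktasheva, Dierckx, and Biktashev \cite{bdb} applied this method to a layer of variable height $H$. They first reduced the Laplacian to the planar operator $H^{-1}\nabla\cdot H\nabla$ and then treated the height variation as small. For a step at $x=0$, with the shallow side at $x<0$, the vortex center $(X,Y)$ obeys
\begin{equation}
\dot X+i\dot Y=\epsilon S(X),\qquad S=S_x+iS_y,\qquad \epsilon=\ln(H_+/H_-). \label{old}
\end{equation}
The vortex settles at a zero $X_*$ of $S_x$ with $S_x'(X_*)<0$ and drifts at the velocity $\epsilon S_y(X_*)$. Ke, Zhang, and Steinbock \cite{ke} found this proportionality in BZ experiments and also saw vortices turn around corners.

The derivation of Eq.~(\ref{old}) is formal. It requires a layer much thinner than the diffusion length and a profile that is smooth on the scale of $H$ \cite{bdb}. The experiments used vertical steps and layers of 3.2 to 11~mm at a wavelength of 4.5~mm. To our knowledge, neither restriction has since been removed. Rigorous reductions of reaction-diffusion equations concern thin domains \cite{hale,kuehn}, and boundary-integral laws for spiral drift concern planar media \cite{marcotte,decoster}. Sharp steps are better understood for linear waves. Their excess impedance is classical in acoustics \cite{morse}, and the boundary layers of low steps have been analyzed for Neumann waveguides \cite{cardone}.

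In this Article, we remove both restrictions for low steps and calculate the next term of the drift law. We then show that this term shifts the path and leaves the speed unchanged. Finally, we prove a similar cancellation for thin layers at any height ratio. The treatment of a wall as a flux source follows Ref.~\cite{marcotte}, and boundary-layer correctors are a standard device. The work is entirely analytical.

\section{Model and Analytical Methods}

We consider bounded weak solutions of
\begin{equation}
\partial_tu=f(u)+D\nabla^2u \label{rd}
\end{equation}
in $\Omega=\{(\bm r,z):0<z<H(\bm r)\}$ with no-flux boundaries. Here $\bm r=(x,y)$, and $z$ is the depth below the flat surface. The constant matrix $D$ is diagonal and nonnegative, so immobile species are allowed. The kinetics $f$ are smooth, and because $u$ is bounded we may take $f'$ and $f''$ to be bounded. Lengths are measured in a fixed unit, such as the wavelength.

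The height is $H_-$ on a plateau $P$ and $H_+=H_-+h$ elsewhere. The contour $\mathcal C=\partial P$ consists of finitely many sides, each straight (possibly infinite) or a bounded smooth arc. Adjacent sides form no cusps, and other sides keep a positive distance. The unit normal $\bm n$ points to the deep side, and $\Gamma=\mathcal C\times(H_-,H_+)$ is the step wall. Until Sec.~\ref{thin}, $h$ and $\epsilon$ are small and
\begin{equation}
\eta^2=\epsilon^2+\epsilon h. \label{eta}
\end{equation}
Constants $C$ and those implied by $O(\cdot)$ depend on the kinetics and the contour, but not on $H_\pm$ or the vortex position.

We make the usual assumptions of response function theory. The planar problem has a rigidly rotating solution $U(\bm r,t)$ of period $T$. Its response functions $W^x,W^y,W^t$ are $T$-periodic solutions of
\begin{equation}
-\partial_tW=f'(U)^{\mathsf T}W+D\nabla^2W, \label{adj}
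\end{equation}
biorthonormal in the plane to the modes $-\partial_xU,-\partial_yU,\partial_tU$. The derivatives of order zero to three are continuous, bounded for $U$, and $O(e^{-2\gamma|\bm r|})$ for $W$, with $\gamma>0$. A rotation by $\theta$, together with the matching time shift, preserves $U$ and multiplies $W^x+iW^y$ by $e^{i\theta}$.

We use the depth-averaged products
\[
(\phi,\psi)=\frac1{H_+}\int_\Omega\phi\cdot\psi,\qquad
\mathcal A(\phi,\psi)=\frac1{H_+}\int_\Omega\nabla\phi\cdot D\nabla\psi,\qquad \|\phi\|^2=(\phi,\phi).
\]
For $\lambda=(\bm R,\tau)$, let $U_\lambda=U(\bm r-\bm R,t+\tau)$, and likewise for $W$. The center $\bm R=(X,Y)$, the phase $\tau$, and the deformation $\delta$ of a scroll wave $u$ are defined by
\begin{equation}
(W^a_\lambda,u-U_\lambda)=0\ \ \text{for all }a,\qquad
\delta=\|\rho\,(u-U_\lambda)\|,\qquad \rho=e^{-\gamma|\bm r-\bm R|}. \label{center}
\end{equation}
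Because of the weight $\rho$, a small $\delta$ permits large changes of the wave field far from the core.

Our first tool is a formula for the change of $\lambda$ during one period, $0\le t\le T$. We freeze $\lambda$ at its initial value and drop the subscript. The fields $U$ and $W$ satisfy their equations in $\Omega$ but violate the boundary condition on the wall. For test functions $\phi$, Green's formula gives
\begin{equation}
\begin{aligned}
(\partial_tU-f(U),\phi)+\mathcal A(U,\phi)&=-b_U(\phi),\\
(-\partial_tW-f'(U)^{\mathsf T}W,\phi)+\mathcal A(W,\phi)&=-b_W(\phi),
\end{aligned}\label{defect}
\end{equation}
where $b_V(\phi)=H_+^{-1}\int_\Gamma\partial_nV\cdot D\phi$. Suppose that these defects are absorbed by correctors $q,p$ with residuals $\hat q,\hat p$, in the sense that
\begin{equation}
\begin{gathered}
\mathcal A(q,\phi)+(\hat q,\phi)=b_U(\phi),\qquad
\mathcal A(p,\phi)+(\hat p,\phi)=b_W(\phi),\\
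\|\rho q\|+\|\rho\,\partial_tq\|+\|\rho\hat q\|+\|p/\rho\|+\|\partial_tp/\rho\|+\|\hat p/\rho\|\le C\eta .
\end{gathered}\label{corr}
\end{equation}
We claim that, for a small initial deformation $\delta$,
\begin{equation}
\lambda^a(T)-\lambda^a(0)=\int_0^T\big[b_U(W^a)+b_{W^a}(q)\big]dt+O(\delta^2+\eta^2),
\qquad \delta(T)\le C(\delta+\eta). \label{proj}
\end{equation}

To prove this, let $w=u-U$ and $\tilde w=w-q$. Then
\begin{equation}
(\partial_t\tilde w,\phi)+\mathcal A(\tilde w,\phi)=(\Psi,\phi),\qquad
\Psi=f(U+w)-f(U)-\partial_tq+\hat q. \label{wt}
\end{equation}
We take $\phi=\rho^2\tilde w$ and use $|\nabla\rho|\le\gamma\rho$ to obtain $\frac{d}{dt}\|\rho\tilde w\|^2\le C(\|\rho\tilde w\|^2+\eta^2)$. By Gronwall's inequality, $\|\rho\tilde w\|$, $\|\rho w\|$, and $\|\rho\Psi\|$ are $O(\delta+\eta)$ throughout the period. Equations (\ref{rd}) and (\ref{defect}) yield the exact balance
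\[
\frac{d}{dt}(W,w)=b_U(W)+b_W(q)+b_W(\tilde w)+\big(W,f(U+w)-f(U)-f'(U)w\big).
\]
The last term is at most $C\|\rho w\|^2$ because $|W|\le C\rho^2$. For the third term, Eq.~(\ref{corr}) and Eq.~(\ref{wt}) with $\phi=p$ give
\[
b_W(\tilde w)=-\frac{d}{dt}(p,\tilde w)+(\partial_tp+\hat p,\tilde w)+(\Psi,p),
\]
whose time integral is $O(\eta\delta+\eta^2)$. Since $(W^a,w)=0$ initially, its value $M^a$ at time $T$ equals the right side of the first formula in Eq.~(\ref{proj}).

It remains to restore the conditions (\ref{center}). The function $\lambda'\mapsto(W^a_{\lambda'},u-U_{\lambda'})$ has bounded second derivatives. At the frozen $\lambda$, its value is $M^a=O(\delta+\eta)$. Its Jacobian there is $-I+O(\delta+\eta)$, by biorthonormality and $H/H_+=1+O(\epsilon)$. The inverse function theorem gives a locally unique zero at $\lambda+M+O(\delta^2+\eta^2)$. This shift changes $U$ by $O(\delta+\eta)$, which completes the proof of Eq.~(\ref{proj}).

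Our second tool supplies the correctors. Let $m=2\gamma+2$, let $\omega$ be either $\rho$ or $1/\rho$, and write
\[
[\phi,\psi]_A=\int_A(\nabla\phi\cdot\nabla\psi+m^2\phi\psi),\qquad
|\phi|^2_{\omega,A}=\int_A\omega^2(|\nabla\phi|^2+m^2\phi^2).
\]
Let $g$ be a function of the arc length $s$ with $|g|+|g'|\le C\rho/\omega$ on each side of $\mathcal C$. Its wall potential $q_g$ is defined by $[q_g,\phi]_\Omega=\int_\Gamma g\phi$. It exists by the Lax-Milgram theorem, since $[\phi,\omega^2\phi]_\Omega\ge\frac12|\phi|^2_{\omega,\Omega}$. We claim that
\begin{equation}
\|\omega q_g\|\le C\eta,\qquad
\frac1{H_+}\int_\Gamma g_1q_{g_2}=\frac{h^2}{\pi H_+}\ln\frac1h\int_{\mathcal C}g_1g_2\,ds+O(\eta^2), \label{wall}
\end{equation}
where $g_1$ belongs to $\omega=1/\rho$ and $g_2$ to $\omega=\rho$.

We first prove Eq.~(\ref{wall}) for the potential $q_g^0$ of the same source in the flat slab $0<z<H_+$. By reflection, $q_g^0$ is generated through the kernel $e^{-m\varrho}/4\pi\varrho$ by ribbons of height $2h$ over $\mathcal C$, centered at $z=(2j+1)H_+$ for integer $j$. Each ribbon is a stack of copies of $\mathcal C$. The length of $\mathcal C$ in a ball of radius $L$ is at most $CL$, and $\omega(\bm r)|g(s)|\le C\rho(\bm r)e^{2\gamma|\bm r-\bm r(s)|}$. Summation over dyadic shells therefore bounds the potential $\Phi$ of one copy at distance $\varrho$ by
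\begin{equation}
\omega|\Phi|\le C\rho\,k(\varrho),\qquad \omega|\nabla\Phi|\le C\rho\,\frac{e^{-\varrho/2}}{\varrho},\qquad
k(\varrho)=e^{-\varrho/2}\ln(2+1/\varrho). \label{line}
\end{equation}
Let $d$ be the horizontal distance from $\mathcal C$. The $\rho^2$-weighted area of $\{d<L\}$ is at most $CL$. Hence $\int\rho^2\psi(d)\,d^2r\le C\int_0^\infty\psi$ for decreasing $\psi\ge0$.

By Minkowski's inequality, the ribbon $j=0$ contributes $O(h^2)$ to $\int\omega^2|q_g^0|^2$. Ribbon $j\ne0$ is at least $|j|H_+/2$ away from the slab. These ribbons together contribute at most $C\rho h\sum_{j\ge1}k(jH_+/2)\le C\epsilon\rho$ to $\omega|q_g^0|$. The integral of $\omega^2|q_g^0|^2$ over the slab is thus $O(h^2+\epsilon^2H_+)=O(H_+\eta^2)$, as required.

In $\int_\Gamma g_1q^0_{g_2}$, the distant ribbons give $O(\epsilon h)=O(H_+\epsilon^2)$. The nearest ribbon gives $\int_{-h}^0\int_{-h}^hI(\zeta-\zeta')\,d\zeta'd\zeta$, where $I(\zeta)$ is the interaction of two copies of $\mathcal C$ with densities $g_1,g_2$ and vertical offset $\zeta$. For points $s,s'$ on the same side, we replace $g_2(s')$ by $g_2(s)$ and the chord by $|s-s'|$, which changes $I$ by $O(1)$. The integral of the kernel over all real $s'$ is then $K_0(m|\zeta|)/2\pi$, with the Bessel function $K_0$. The ends of the side and all other sides change this value by at most $C\ln(2+1/d_c)$, where $d_c$ is the distance to the nearest junction of sides. That bound is locally integrable in $s$, so
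\[
I(\zeta)=\frac1{2\pi}\ln\frac1{|\zeta|}\int_{\mathcal C}g_1g_2\,ds+O(1).
\]
The double integral of the logarithm is $2h^2\ln(1/h)+O(h^2)$. This proves Eq.~(\ref{wall}) for $q^0_g$.

We now remove the solid block $B=P\times(H_-,H_+)$ from the slab. Inside $B$, integration of Eq.~(\ref{line}) over the nearest ribbon and summation over the others give $\omega|\nabla q_g^0|\le C\rho[\ln(1+h/d)+\epsilon k(d)]$. As the block has height $h$, it follows that
\begin{equation}
|q_g^0|^2_{\omega,B}\le C(h^2+\epsilon^2h+H_+\eta^2)\le CH_+\eta^2. \label{block}
\end{equation}

Functions on $\Omega$ can be extended into $B$ with $|\phi|_{\omega,B}\le C|\phi|_{\omega,\Omega}$. To see this, choose a Lipschitz unit field $\bm a(s)$ with $\bm a\cdot\bm n$ bounded below by a positive constant. Near the wall, use the coordinates $\bm r=\bm r(s)+\sigma\bm a(s)$ and $\zeta=z-H_-$. Map the wedge $0<-\sigma<\zeta<h$ into $\Omega$ by
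\[
(\sigma,\zeta)=L(-\sin\vartheta,\cos\vartheta)\longmapsto L(\sin5\vartheta,\cos5\vartheta),\qquad 0<\vartheta<\pi/4,
\]
and mirror the rest of $B$ in the plane $\zeta=0$. The two rules agree at $\vartheta=\pi/4$ and fix the wall and the plateau surface. The map is injective and moves points by $O(h)$. Its derivative and the inverse of that derivative are uniformly bounded. Composition with it gives the extension.

For any extension of $\phi$, the definitions of the two potentials imply $[q_g-q_g^0,\phi]_\Omega=[q_g^0,\phi]_B$. With $\phi=\omega^2(q_g-q_g^0)$ and Eq.~(\ref{block}), we find $|q_g-q_g^0|^2_{\omega,\Omega}\le CH_+\eta^2$. The same identity gives
\[
\int_\Gamma g_1(q_{g_2}-q_{g_2}^0)=[q_{g_1}-q_{g_1}^0,\,q_{g_2}-q_{g_2}^0]_\Omega+[q_{g_1}^0,q_{g_2}^0]_B=O(H_+\eta^2).
\]
Both parts of Eq.~(\ref{wall}) therefore hold in the stepped layer.

\section{Results for Low Steps}

We choose $q$ and $p$ as the wall potentials of $\partial_nU$ and $\partial_nW$, component by component, with $\hat q=m^2Dq$ and $\hat p=m^2Dp$. Their time derivatives are again wall potentials, so the first part of Eq.~(\ref{wall}) verifies Eq.~(\ref{corr}). The second part evaluates $b_W(q)$, while $b_U(W)=(h/H_+)\int_{\mathcal C}W\cdot D\partial_nU\,ds$. We insert these expressions and $h/H_+=\epsilon+O(\epsilon^2)$ into Eq.~(\ref{proj}). With $R=X+iY$ and $W=W^x+iW^y$, this proves our main result:
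\begin{equation}
\frac{R(t+T)-R(t)}{T}=\epsilon F(R)+\frac{\epsilon h}{\pi}\ln\frac1h\;Q(R)+O(\delta^2+\epsilon^2+\epsilon h), \label{main}
\end{equation}
\begin{equation}
F(R)=\int_{\mathcal C}\langle W\cdot D\partial_nU\rangle\,ds,\qquad
Q(R)=\int_{\mathcal C}\langle\partial_nW\cdot D\partial_nU\rangle\,ds. \label{FQ}
\end{equation}
Angular brackets denote the average over one period, and $U,W$ are centered at $R=R(t)$.

Equation~(\ref{main}) holds whenever $h$, $\epsilon$, and $\delta(t)$ lie below a threshold. Neither this threshold nor the error constant depends on the layer thickness. For an initially straight scroll wave, Eq.~(\ref{proj}) guarantees $\delta=O(\eta)$ during any fixed number of rotations, with no assumption on stability. At fixed thickness, the three terms in Eq.~(\ref{main}) are then of order $h$, $h^2\ln(1/h)$, and $h^2$. Wherever $Q\ne0$, the displacement therefore has no second-order Taylor expansion in the step height.

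For the straight step $P=\{x<0\}$, the function $F$ is the overlap integral $S(X)$ of Eq.~(\ref{old}). The new function $Q$ is determined by it. Indeed, $V=\partial_xU$ solves the linearized equation, and Eq.~(\ref{adj}) gives the conservation law
\[
\partial_t(W\cdot V)=\nabla\cdot(W\cdot D\nabla V-\nabla W\cdot DV).
\]
We integrate over a half-plane bounded by a line of constant $x$ and average over one period. The left side vanishes, and on every such line
\begin{equation}
\int\langle W\cdot D\partial_x^2U\rangle\,dy=\int\langle\partial_xW\cdot D\partial_xU\rangle\,dy. \label{cons}
\end{equation}
The fields depend on $x-X$, so the two sides of Eq.~(\ref{cons}) at $x=0$ add up to $-S'(X)$. Hence $Q=-S'/2$. Since $S''$ is bounded and $h^2\ln^2h=O(h)$, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{R(t+T)-R(t)}{T}=\epsilon S(X-x_h)+O(\delta^2+\eta^2),\qquad x_h=\frac{h}{2\pi}\ln\frac1h. \label{shift}
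\end{equation}
The vortex moves as if the wall stood at $x=x_h$. A change of the length unit alters $x_h$ by $O(h)$ and affects only the remainder.

We next consider steady drift. Let $S_x(X_*)=0$ and $S_x'(X_*)<0$, and let the vortex start near $X_*$. Suppose that its deformation stays below $\bar\delta$, with $\bar\delta^2/\epsilon$ small. We set $E=\bar\delta^2+\eta^2$ and $\xi_j=X(jT)-X_*-x_h$. On a fixed interval around $\xi=0$, Eq.~(\ref{shift}) gives
\[
|\xi_{j+1}|\le(1-c\epsilon)|\xi_j|+CE,\qquad
Y(jT+T)-Y(jT)=\epsilon TS_y(X_*)+O(\epsilon|\xi_j|+E)
\]
with $c>0$. Because $E/\epsilon$ is small, the interval is invariant and $\limsup|\xi_j|\le CE/c\epsilon$. The mean drift velocity $v_d$, meaning any limit point of $Y(jT)/jT$, and the late position of the vortex thus obey
\begin{equation}
v_d=\epsilon S_y(X_*)+O(E),\qquad X=X_*+x_h+O(E/\epsilon). \label{steady}
\end{equation}
Perturbation theories of stable vortices assume a deformation proportional to the perturbation, which at fixed thickness means $\bar\delta=O(h)$. Under this assumption, for every fixed $H_+$,
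\begin{equation}
v_d=S_y(X_*)\ln\frac{H_+}{H_-}+O(h^2),\qquad X=X_*+\frac{h}{2\pi}\ln\frac1h+O(h), \label{fixed}
\end{equation}
where the constants may now depend on $H_+$. The term $h^2\ln(1/h)$ has dropped out of the speed, and the proportionality constant is the same at every thickness. The coefficient $1/2\pi$ of the path shift does not depend on the kinetics, the diffusion coefficients, or the chirality.

Equation~(\ref{main}) also applies at corners, where its leading term requires no information beyond $S$. By rotational symmetry, $\nabla\cdot\langle W\cdot D\nabla U\rangle$ has the form $e^{i\theta}G'(r)=(\partial_x+i\partial_y)G$ in polar coordinates around $R$. Here $G$ is a complex radial function that decays exponentially. We apply the divergence theorem on $P$ to both forms and obtain
\begin{equation}
F(R)=\int_{\mathcal C}G(|\bm r-\bm R|)\,(n_x+in_y)\,ds,\qquad
G(r)=-\frac1\pi\int_r^\infty\frac{S'(X)\,dX}{\sqrt{X^2-r^2}}. \label{abel}
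\end{equation}
The second formula is the Abel inversion of the first for a straight step. For the rectangular plateau $x,y<0$, we find $F=A(X,Y)+iA(Y,X)$ with $A(X,Y)=\int_Y^\infty G(\sqrt{X^2+s^2})\,ds$.

If $S_y(X_*)\ne0$, a vortex that satisfies the conditions of Eq.~(\ref{steady}) passes every corner of sufficiently small deflection angle $\theta$. To show this, let the contour consist of two rays. On each side of their bisector, let $X$ be the signed distance from the line of the corresponding ray. This function is continuous. Rotating the other ray by $\theta$ straightens the contour. For bounded $X$, Eq.~(\ref{abel}) and the decay of $G$ and $G'$ therefore give $F=(n_x+in_y)S(X)+O(\theta)$. In each rotation, $X$ changes by $\epsilon T[S_x(X)+O(\theta)+o(1)]$ as $h,\epsilon,\bar\delta^2/\epsilon\to0$, so a narrow band around $X_*$ is invariant. In this band, the velocity normal to the bisector stays close to $\epsilon S_y(X_*)$ and carries the vortex onto the second ray. We do not claim that right angles are passed for all kinetics.

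Some restriction on $h$ is to be expected even when $\epsilon$ is small. We can see this within the approximate model in which a long filament of tension $\alpha>0$ moves by curvature. A filament that translates along $y$ and leaves the flat surface perpendicularly has a tilt $\varphi$ with $\alpha\,d\varphi/ds=v_d\cos\varphi$ and $dz/ds=\cos\varphi$. Hence $\varphi=v_dz/\alpha$ and $|\varphi|<\pi/2$. This is the known hairpin solution \cite{mullins,moving}. It reaches the plateau only if
\begin{equation}
|v_d|<\pi\alpha/(2H_-). \label{limit}
\end{equation}
In this model, the logarithmic law must fail once $\epsilon H_-\approx h$ exceeds $\pi\alpha/(2|S_y(X_*)|)$.

\section{Model and Methods for Thin Layers}\label{thin}

We now fix an arbitrary ratio $H_+/H_->1$ for the straight step and let $H_+$ be small. Constants may depend on this ratio. The planar model of Ref.~\cite{bdb} then consists of Eq.~(\ref{rd}) in each half-plane, with $U$ and $HD\partial_xU$ continuous at $x=0$. We assume that it has a drifting vortex,
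\[
U(x,y,t+T)=U(x,y-v_0T,t).
\]
Its velocity $v_0(\epsilon)$ depends on the heights only through their ratio, but need not be linear in $\epsilon$.

We also assume two response functions that solve Eq.~(\ref{adj}) with the same matching conditions and periodicity. They are biorthonormal to $-\partial_yU$ and $\partial_tU$ in the product $(\cdot,\cdot)$. The earlier bounds on $U$ and $W$ are to hold in each closed half-plane, with distances measured from $(0,v_0t)$. Equation~(\ref{center}) now defines the two parameters $\lambda=(Y,\tau)$. The position along the step is $y_c=Y+v_0(t+\tau)$, and $\rho$ is centered at $(0,y_c)$.

Integration by parts on both sides of the step again yields Eq.~(\ref{defect}), now with
\begin{equation}
b_V(\phi)=\int\partial_xV(0^+,y,t)\cdot D\,\ell(\phi)\,dy,\qquad
\ell(\phi)=\frac1{H_+}\int_0^{H_+}\!\phi|_{x=0}\,dz-\frac1{H_-}\int_0^{H_-}\!\phi|_{x=0}\,dz. \label{bthin}
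\end{equation}
The proof of Eq.~(\ref{proj}) did not use the form of $b_V$. It applies as soon as we have correctors.

The functional $\ell$ vanishes on constants. By the trace and Poincar\'e inequalities, it is bounded by the Dirichlet norm on the $(x,z)$ cross-section. Hence there is a function $\chi$ of finite Dirichlet integral with $\int\nabla\chi\cdot\nabla\phi\,dx\,dz=\ell(\phi)$. By scale invariance, $\chi$ can be taken as a fixed function of $(x/H_+,z/H_+)$. It is harmonic in each half-strip, where its cosine series shows that it approaches a constant exponentially in $|x|/H_+$. The number $\ell(\chi)$ depends only on the height ratio and is the classical excess resistance of the step \cite{morse}.

Let $\kappa(x)$ be a smooth cutoff that equals one for $|x|<1$ and zero for $|x|>2$. With $g=\partial_xU(0^+,y,t)$, we set
\begin{equation}
q=H_+\kappa\chi g,\qquad
\hat q=H_+D\big[(2\kappa'\partial_x\chi+\kappa''\chi)g+\kappa\chi\,\partial_y^2g\big]. \label{qthin}
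\end{equation}
We define $p,\hat p$ in the same way from $\partial_xW(0^+,y,t)$. Integration by parts verifies the identities in Eq.~(\ref{corr}). The mean square of $\chi$ on $|x|<2$ is bounded, and so is $\partial_x\chi$ on $|x|>1$. The estimates in Eq.~(\ref{corr}) therefore hold with $\eta=H_+$.

\section{Results for Thin Layers}

Since $W$ is continuous and independent of $z$, we have $b_U(W)=0$. The remaining term in Eq.~(\ref{proj}) is
\begin{equation}
\int_0^Tb_W(q)\,dt=TH_+\,\ell(\chi)\,J_+,\qquad
J_\pm=\int\langle\partial_xW\cdot D\partial_xU\rangle\big|_{x=0^\pm}\,dy. \label{J}
\end{equation}
A sharp step is thus a perturbation of first order in the thickness, whereas smooth profiles produce corrections only at second order \cite{bdb}.

However, $J_+$ vanishes. Equation~(\ref{cons}) holds separately at $x=0^+$ and $x=0^-$, because the integral of $W\cdot\partial_xU$ over each half-plane is periodic in time. Its left side has the same value on both sides of the step, since $W$ and $D\partial_x^2U=\partial_tU-f(U)-D\partial_y^2U$ are continuous. Hence $J_+=J_-$. Flux continuity for $U$ and $W$, on the other hand, gives $H_+^2J_+=H_-^2J_-$. As $H_+\ne H_-$, both $J_+$ and $J_-$ are zero.

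This argument applies to both response functions. By Eq.~(\ref{proj}), $Y$ and $\tau$ change only by $O(\delta^2+H_+^2)$ in one period, and
\begin{equation}
\frac{y_c(t+T)-y_c(t)}{T}=v_0(\epsilon)+O(\delta^2+H_+^2). \label{thinlaw}
\end{equation}
A vortex started from the planar solution has $\delta=O(H_+)$ for any fixed number of periods. If this bound persists, then $v_d=v_0(\epsilon)+O(H_+^2)$. Drift speeds measured at different thicknesses then fall on a single curve in $H_+/H_-$ up to second-order terms, even for high steps.

\section{Conclusions}

We have extended the drift law for scroll waves at low steps to vertical walls, contours with corners, and layers of any thickness. Its first correction is not analytic in the step height. Along a straight step, this correction shifts the path by a universal distance and cancels from the speed. In thin layers, the same conservation law removes the first-order effect of the thickness at any height ratio. Three-dimensional simulations could test Eq.~(\ref{fixed}) by plotting $(X-X_*)/h$ against $\ln(1/h)$, for which the predicted asymptotic slope is $1/2\pi$.

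Two limitations remain. First, we have assumed the existence of the reference vortex with localized response functions and, for unlimited times, the persistence of a small deformation. Second, the steps in Ref.~\cite{ke} are not small compared with the wavelength, so our error bounds do not certify those data. For $H_-=7.8$~mm and $H_+=11$~mm, the fit reported there gives about $1.0~\mu$m/s. The tension $\alpha=2.05\times10^{-5}$~cm$^2$/s, measured in a similar viscous BZ medium \cite{moving}, limits the steady speed in Eq.~(\ref{limit}) to $0.41~\mu$m/s. Possible reasons for this difference include a long transient ($H_-^2/\alpha\approx8$~h), an active layer thinner than the solution, and filament motion beyond curvature flow. Depth-resolved measurements could distinguish among them.

\begin{thebibliography}{99}
\bibitem{winfree} A. T. Winfree, Science \textbf{175}, 634 (1972).
\bibitem{yamazaki} M. Yamazaki \textit{et al.}, Cardiovasc. Res. \textbf{94}, 48 (2012).
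\bibitem{keener} J. P. Keener, Physica D \textbf{31}, 269 (1988).
\bibitem{tension} V. N. Biktashev, A. V. Holden, and H. Zhang, Phil. Trans. R. Soc. Lond. A \textbf{347}, 611 (1994).
\bibitem{drift} I. V. Biktasheva, D. Barkley, V. N. Biktashev, and A. J. Foulkes, Phys. Rev. E \textbf{81}, 066202 (2010).
\bibitem{rf} I. V. Biktasheva, D. Barkley, V. N. Biktashev, G. V. Bordyugov, and A. J. Foulkes, Phys. Rev. E \textbf{79}, 056702 (2009).
\bibitem{sandstede} B. Sandstede and A. Scheel, \textit{Spiral Waves: Linear and Nonlinear Theory}, Mem. Amer. Math. Soc. \textbf{285} (2023).
\bibitem{bdb} I. V. Biktasheva, H. Dierckx, and V. N. Biktashev, Phys. Rev. Lett. \textbf{114}, 068302 (2015), with supplementary material; arXiv:1408.3654.
\bibitem{ke} H. Ke, Z. Zhang, and O. Steinbock, ``Scroll wave drift along steps, troughs and corners,'' arXiv:1503.05212 (2015).
\bibitem{hale} J. K. Hale and G. Raugel, J. Math. Pures Appl. \textbf{71}, 33 (1992).
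\bibitem{kuehn} C. Kuehn and J.-E. Sulzbach, ``Thin domains, reduction, and slow manifolds,'' arXiv:2606.05398 (2026).
\bibitem{marcotte} C. D. Marcotte and R. O. Grigoriev, ``Adjoint eigenfunctions of temporally recurrent single-spiral solutions in a simple model of atrial fibrillation,'' arXiv:1605.00115 (2016).
\bibitem{decoster} T. De Coster \textit{et al.}, ``Laws of mutual spiral wave interaction in excitable media,'' arXiv:2603.05745 (2026).
\bibitem{morse} P. M. Morse and K. U. Ingard, \textit{Theoretical Acoustics} (McGraw-Hill, New York, 1968), Chap.~9.
\bibitem{cardone} G. Cardone, T. Durante, and S. A. Nazarov, ``Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation,'' arXiv:1512.06891 (2015).
\bibitem{mullins} W. W. Mullins, J. Appl. Phys. \textbf{27}, 900 (1956).
\bibitem{moving} H. Ke, Z. Zhang, and O. Steinbock, ``Scroll waves pinned to moving heterogeneities,'' arXiv:1412.1817 (2014).
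\end{thebibliography}

\end{document}
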